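\documentclass[twoside,12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\let\theta\vartheta
\let\phi\varphi
\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_n}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Uad}{\mathcal{U}_{ad}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\LT}[2]{L^{#1}(0,T;#2)}
\newcommand{\HT}[1]{H^1(0,T;#1)}
\newcommand{\CT}[1]{C^0([0,T];#1)}
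\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}\quad}

\title{A short proof of the optimality conditions\\
for a conserved phase field system\\
with a possibly singular potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colli, Gilardi, Marinoschi and Rocca obtained first order necessary conditions
for the distributed control of a conserved phase field system, with either a
regular potential or a singular potential and positive viscosity. We give a
short self-contained proof of their theorem in its full generality, including
the construction of the state and of the adjoint state. It rests on two energy
inequalities and a pointwise bound for the order parameter. The Yosida
approximation, the linearized system and the differentiability of the
control-to-state mapping are not needed.
\end{abstract}

\section{Introduction}
\label{Intro}

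This note deals with the conserved phase field system of Caginalp
type~\cite{Cag}
\begin{equation}
  \dt\theta+\ell\dt\phi-\Delta\theta=u,\qquad
  \dt\phi-\Delta\mu=0,\qquad
  \mu=\tau\dt\phi-\Delta\phi+\cW'(\phi)-\gamma\theta
  \label{system}
\end{equation}
in $Q:=(0,T)\times\Omega$, where $\Omega\subset\R^3$. The unknowns are the
temperature $\theta$, the order parameter $\phi$ and the chemical potential
$\mu$. All three obey homogeneous Neumann conditions, and $\theta(0)$ and
$\phi(0)$ are prescribed. The constants $\ell,\gamma$ are positive, and
$\tau\ge0$ is a viscosity. The two model potentials are
\[
  \tfrac14(r^2-1)^2\ \text{ on }\R,\qquad
  (1+r)\ln(1+r)+(1-r)\ln(1-r)-cr^2\ \text{ on }(-1,1).
\]
The heat source $u$ is to be chosen in the box
\begin{equation}
  \Uad:=\{u\in L^\infty(Q):\ u_{\min}\le u\le u_{\max}\ \text{a.e. in }Q\}
  \label{box}
\end{equation}
so as to minimize the tracking cost
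\begin{align}
  \cJ(u):={}&\frac{\kappa_1}2\int_Q(\theta-\theta_Q)^2
  +\frac{\kappa_2}2\int_Q(\phi-\phi_Q)^2\notag\\
  &+\frac{\kappa_3}2\int_\Omega(\theta(T)-\theta_\Omega)^2
  +\frac{\kappa_4}2\int_\Omega(\phi(T)-\phi_\Omega)^2 .
  \label{cost}
\end{align}

The main theorem of Colli, Gilardi, Marinoschi and Rocca \cite{CGMR} states
that, if $\cW$ is regular on all of $\R$ or if $\tau>0$, an optimal control
$u^*$ satisfies $\int_Q(u^*-u)q\le0$ for every $u\in\Uad$. Here $q$ is the first
component of the unique solution to an adjoint system. Their proof solves a
generalization of \eqref{system} by Yosida approximation, keeps $\phi$ away from
the singularities of $\cW$, solves the linearized system, and shows that the
control-to-state mapping is Fr\'echet differentiable. Besides elliptic and
pointwise bounds, it uses seven energy estimates: two for the state, two for
continuous dependence, two for the Fr\'echet remainder and one for the adjoint
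state. Later papers on related systems, such as \cite{CGSS,CST,CCR}, also
proceed by differentiating the control-to-state mapping.

Our proof needs only two energy estimates. It is based on three observations.
\begin{itemize}
\item The estimate that gives uniqueness also bounds the time derivatives of the
state, and this bound alone gives existence. The free energy estimate can be
omitted, and the chemical potential can be eliminated from the start.
\item One may freeze $\cW'$ outside a compact interval and then check that
$\phi$ never leaves that interval. Only a Lipschitz nonlinearity has to be
handled, and no limit is taken in the potential.
\item The difference of two states and the adjoint state are governed by one
bilinear form and its transpose. A single G\aa rding inequality thus gives both
Lipschitz dependence on the control and well-posedness of the adjoint system.
Pairing the two equations expands the cost to first order.
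\end{itemize}

The individual tools are known. The test functions in Lemma~\ref{Basic} and in
the G\aa rding inequality \eqref{garding} are those used in \cite{CGMR} for
uniqueness and for the adjoint system, respectively. Truncation is a standard
device. For the control of the mean value of a singular nonlinearity, and for
separation by second order comparison in the viscous Cahn--Hilliard equation,
see Miranville and Zelik \cite{MZ}. Expanding a cost by means of the adjoint
state, without differentiating the state, goes back to the increment method of
Rozonoer \cite{Roz}; it was developed for shape optimization by Ito, Kunisch and
Peichl \cite{IKP}. Our contribution is the reduction of the whole proof to these
few steps. No result on phase field systems is invoked: we rely only on textbook
facts about Sobolev spaces and linear equations.

Section~\ref{STATEMENT} contains the assumptions and the statements. The state
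is constructed in Section~\ref{STATE}, and an optimal control in
Section~\ref{OPTIMUM}. Section~\ref{MAP} introduces the bilinear form, and
Section~\ref{OPTIMALITY} derives the optimality conditions from it.

\section{Statement of the problem and results}
\label{STATEMENT}

Let $T>0$ and let $\Omega\subset\R^3$ be a bounded connected open set of class
$C^{1,1}$. We write
\[
  H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad
  W:=\{v\in H^2(\Omega):\ \dn v=0\}\subset C^0(\overline\Omega),
\]
and denote by $(\cdot,\cdot)$ and $\norm\cdot$ the scalar product and the norm
of $H$ and of $H^3$. The constants $\ell,\gamma>0$ and $\tau\ge0$ are fixed. On
the potential we assume that, for some open interval $D$ and some $L\ge0$,
\begin{gather}
  \cW\in C^3(D)\quad\text{and}\quad \cW''\ge-L,
  \label{hpW}\\
  \lim_{r\searrow\inf D}\cW'(r)=-\infty\ \text{ if }\inf D>-\infty,\qquad
  \lim_{r\nearrow\sup D}\cW'(r)=+\infty\ \text{ if }\sup D<+\infty,
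  \label{hpends}\\
  D=\R\quad\text{or}\quad\tau>0 .
  \label{hpalt}
\end{gather}
No growth condition is imposed. The data satisfy
\begin{gather}
  \theta_0\in V\cap L^\infty(\Omega),\quad \phi_0\in W,\quad
  \phi_0(\overline\Omega)\subset D,\quad -\Delta\phi_0+\cW'(\phi_0)\in V,
  \label{hpdata}\\
  u_{\min},u_{\max}\in L^\infty(Q),\quad u_{\min}\le u_{\max},\quad
  \kappa_i\ge0,\quad \theta_Q,\phi_Q\in L^2(Q),\quad
  \theta_\Omega,\phi_\Omega\in H .
  \label{hpcost}
\end{gather}
Conditions \eqref{hpW}--\eqref{hpcost} are in force throughout.

\begin{remark}
These conditions follow from those under which the optimality conditions are
proved in \cite{CGMR}. There $\cW'=\beta+\pi$, where $\pi\in C^2(\R)$ is
Lipschitz continuous and $\beta$ is maximal monotone and of class $C^2$ on its
domain $D$, an open interval. This gives \eqref{hpW}, and maximality gives
\eqref{hpends}. It is further assumed that either $D=\R$, or $\tau>0$ and
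$\beta(\phi_0)\in L^\infty(\Omega)$. This gives \eqref{hpalt} and keeps $\phi_0$
at a positive distance from the finite endpoints of $D$, so that
$\phi_0(\overline\Omega)\subset D$. The remaining conditions are assumed in
\cite{CGMR} as they stand.
\end{remark}

Define $A:V\to V'$ by $\dual{Av}z:=(\nabla v,\nabla z)$. By a \emph{solution}
corresponding to $u\in\Uad$ we mean a triplet $(\theta,\phi,\mu)$ with
$\phi\in D$ a.e.\ in $Q$ and
\begin{gather}
  \theta\in\HT{V'}\cap\LT2V,\qquad \mu\in\LT2V,
  \label{reg1}\\
  \phi\in\HT{V'}\cap\LT2W,\qquad \tau\phi\in\HT H,
  \label{reg2}\\
  \dt\theta+\ell\dt\phi+A\theta=u\quad\text{in $V'$, a.e. in }(0,T),
  \label{heat}\\
  \dt\phi+A\mu=0\quad\text{in $V'$, a.e. in }(0,T),
  \label{mass}\\
  \mu=\tau\dt\phi-\Delta\phi+\cW'(\phi)-\gamma\theta\quad\text{a.e. in }Q,
  \label{chem}\\
  \theta(0)=\theta_0,\qquad\phi(0)=\phi_0 .
  \label{cauchy}
\end{gather}

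\begin{theorem}
\label{State}
Every $u\in\Uad$ has exactly one solution. It satisfies
\[
  \theta,\phi\in\HT H\cap\LT\infty V\cap\LT2W,\qquad \mu\in\LT2W .
\]
There are a constant $C$ and a compact interval $I\subset D$, both independent
of $u$, such that
\begin{equation}
  \norm\theta_{H^1(Q)}+\norm\phi_{H^1(Q)}\le C
  \quad\text{and}\quad \phi\in I\ \text{ a.e. in }Q .
  \label{bounds}
\end{equation}
\end{theorem}

We call $(\theta,\phi)$ the \emph{state} of $u$. The cost \eqref{cost} is now
well defined.

\begin{theorem}
\label{Optimum}
The functional $\cJ$ attains its minimum on $\Uad$.
\end{theorem}

Given $u^*\in\Uad$ with state $(\theta^*,\phi^*)$, put
\begin{alignat*}2
  g_1&:=\kappa_1(\theta^*-\theta_Q),\qquad& g_2&:=\kappa_2(\phi^*-\phi_Q),\\
  g_3&:=\kappa_3(\theta^*(T)-\theta_\Omega),\qquad&
  g_4&:=\kappa_4(\phi^*(T)-\phi_\Omega).
\end{alignat*}
The adjoint problem of \cite{CGMR} asks for a pair $(q,p)$ with
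\begin{gather}
  q\in\HT{V'}\cap\CT H\cap\LT2V,
  \label{regq}\\
  p\in\HT{W'}\cap\CT H\cap\LT2W,
  \label{regp}\\
  \tau^{1/2}p\in\HT H\cap\CT V,
  \label{regtp}
\end{gather}
such that, for all $z\in V$ and $w\in W$ and a.e.\ in $(0,T)$,
\begin{align}
  &-\dual{\dt q}z+(\nabla q,\nabla z)+\gamma(\Delta p,z)=(g_1,z),
  \label{adj1}\\
  &-\dual{\dt p}w+(\tau\dt p+\Delta p+\ell q,\Delta w)
  -\bigl((\cW''(\phi^*)+\ell\gamma)\Delta p,w\bigr)=(g_2-\ell g_1,w),
  \label{adj2}\\
  &q(T)=g_3,\qquad (p(T),w-\tau\Delta w)=(g_4-\ell g_3,w).
  \label{adj3}
\end{align}

\begin{theorem}
\label{Adjoint}
For every $u^*\in\Uad$, problem \eqref{regq}--\eqref{adj3} has exactly one
solution.
\end{theorem}

The second assertion of the next statement is the main theorem of \cite{CGMR}.

\begin{theorem}
\label{Main}
Let $u^*\in\Uad$ and let $(q,p)$ solve the corresponding adjoint problem. There
is a constant $C'$ such that
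\begin{equation}
  \Bigl|\cJ(u)-\cJ(u^*)-\int_Q(u-u^*)\,q\Bigr|\le C'\norm{u-u^*}_{L^2(Q)}^2
  \quad\text{for every }u\in\Uad .
  \label{expansion}
\end{equation}
If $u^*$ is optimal, then
\begin{equation}
  \int_Q(u^*-u)\,q\le0\quad\text{for every }u\in\Uad ,
  \label{VI}
\end{equation}
that is, $-q$ belongs to the normal cone to $\Uad$ at $u^*$.
\end{theorem}

\begin{corollary}
\label{Bang}
An optimal control equals $u_{\min}$ a.e.\ on $\{q>0\}$ and $u_{\max}$ a.e.\ on
$\{q<0\}$.
\end{corollary}

On $\{q=0\}$ the control lies in $[u_{\min},u_{\max}]$. The corresponding
corollary in \cite{CGMR} is written with the open interval, but the endpoints
can occur: if the targets are generated by the state of $u_{\min}$, then
$u_{\min}$ is optimal and $q=0$.

We close the section with some standard tools. If $v\in V$ and $Av\in H$,
elliptic regularity gives $v\in W$ and $Av=-\Delta v$. For $v\in W$ we have
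\begin{equation}
  \norm v_W\le c\,(\norm{Av}+\norm v),\qquad
  \norm v_{L^\infty(\Omega)}\le c\,\norm v^{1/4}\norm v_W^{3/4},
  \label{elliptic}
\end{equation}
the second estimate being Agmon's inequality (see \cite[Ch.~5]{AF}). For
$v\in V'$, let $v_\Omega:=|\Omega|^{-1}\dual v1$ and $Pv:=v-v_\Omega$. If
$v_\Omega=0$, let $\cN v\in V$ be the solution of $A\cN v=v$ with zero mean, and
set $\cN_\tau v:=\cN v+\tau v$. For $v\in H$ with $v_\Omega=0$ we put
\[
  \norm v_*^2:=(\cN_\tau v,v)=\norm{\nabla\cN v}^2+\tau\norm v^2 .
\]
The identity $(v,z)=(\nabla\cN v,\nabla z)$ and the Poincar\'e inequality yield
\begin{equation}
  |(v,z)|\le\norm v_*\norm{\nabla z}\quad\text{for }z\in V,
  \qquad\norm{\cN_\tau v}\le c\,\norm v_* .
  \label{star}
\end{equation}
The letter $c$ denotes constants, possibly different at each occurrence, that
depend only on $\Omega$, $T$, $\ell$, $\gamma$, $\tau$, $\cW$ and the data in
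\eqref{hpdata}--\eqref{hpcost}.

\section{The state system}
\label{STATE}

In this section we prove Theorem~\ref{State}. We begin by eliminating $\mu$. Let
$m_0:=(\phi_0)_\Omega$, and note that $m_0\in D$. Given \eqref{cauchy}, equation
\eqref{mass} says that $\phi_\Omega=m_0$ and $P\mu=-\cN\dt\phi$. Hence every
solution satisfies
\begin{equation}
  \phi_\Omega=m_0,\qquad \cN_\tau\dt\phi+A\phi+Pf(\phi)=\gamma P\theta
  \label{phase}
\end{equation}
with $f=\cW'$. Conversely, suppose that $\theta,\phi\in H^1(Q)$ satisfy
\eqref{heat}, \eqref{cauchy} and \eqref{phase} with $f=\cW'$, and that $\phi$
takes its values in a compact subset of $D$. Then $\theta,\phi\in\LT2W$ by
elliptic regularity, and we obtain a solution by setting
\begin{equation}
  \mu:=(\cW'(\phi)-\gamma\theta)_\Omega-\cN\dt\phi\in\LT2W .
  \label{defmu}
\end{equation}

The following estimate gives both uniqueness and existence.

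\begin{lemma}
\label{Basic}
Let $v\in L^2(Q)$, $w\in\HT H\cap\LT2W$ and $\psi\in\HT{V'}\cap\LT2V$, with
$\tau\psi\in\HT H$ and $\psi_\Omega=0$. Assume that, a.e.\ in $(0,T)$,
\begin{equation}
  \dt w+\ell\psi+Aw=v,\qquad
  (\cN_\tau\dt\psi,\psi)+\norm{\nabla\psi}^2\le L\norm\psi^2+\gamma(\dt w,\psi).
  \label{pair}
\end{equation}
Then $E:=\norm\psi_*^2+(\gamma/\ell)\norm{\nabla w}^2$ satisfies
\[
  \sup_{[0,T]}E+\int_0^T\bigl(\norm{\nabla\psi}^2+\norm{\dt w}^2\bigr)
  \le c\,\bigl(E(0)+\norm v_{L^2(Q)}^2\bigr).
\]
\end{lemma}

\begin{proof}
Test the equation by $(\gamma/\ell)\dt w$ and add the inequality. The terms
$\gamma(\dt w,\psi)$ cancel. Since $\norm\psi^2\le\norm\psi_*\norm{\nabla\psi}$
by \eqref{star}, Young's inequality gives
\[
  E'+\norm{\nabla\psi}^2+\frac\gamma\ell\norm{\dt w}^2
  \le L^2E+\frac\gamma\ell\norm v^2 .
\]
The Gronwall lemma concludes the proof.
\end{proof}

\step{Uniqueness}
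Given two solutions with the same control, set $\psi:=\phi_1-\phi_2$ and
$w(t):=\int_0^t(\theta_1-\theta_2)$. Integrating the difference of the equations
\eqref{heat} in time gives $\dt w+\ell\psi+Aw=0$; in particular $w\in\LT2W$.
Testing the difference of the equations \eqref{phase} by $\psi$ and using
$\cW''\ge-L$ gives the inequality in \eqref{pair}. As $E(0)=0$, the lemma yields
$\psi=0$ and $\dt w=0$. Then $\mu_1=\mu_2$ by \eqref{chem}.

\step{The truncated problem}
Fix $\delta>0$ and a compact interval $I_0\subset D$ that contains
$\phi_0(\overline\Omega)$ and $[m_0-\delta,m_0+\delta]$. Let $I=[r_-,r_+]$ be any
compact interval with $I_0\subset I\subset D$, and from now on take
\[
  f(r):=\cW'\bigl(\max\{r_-,\min\{r,r_+\}\}\bigr),\qquad r\in\R .
\]
This function is Lipschitz continuous, and $r\mapsto f(r)+Lr$ is nondecreasing.
We solve \eqref{heat}, \eqref{cauchy}, \eqref{phase} with this $f$. \emph{All
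constants in the estimates below are independent of $I$ and of $u\in\Uad$.} The
interval $I$ will be chosen at the end.

Let $H_n\subset W$ be the span of the first $n$ eigenfunctions of $A$, and let
$\Pi_n$ be the orthogonal projection of $H$ onto $H_n$. We seek
$\theta_n(t)\in H_n$ and $\phi_n(t)\in\phi_0+PH_n$ with
$\theta_n(0)=\Pi_n\theta_0$, $\phi_n(0)=\phi_0$ and
\begin{equation}
  \dt\theta_n+\ell\dt\phi_n+A\theta_n=\Pi_nu,\qquad
  \cN_\tau\dt\phi_n+\Pi_nP\bigl(A\phi_n+f(\phi_n)-\gamma\theta_n\bigr)=0 .
  \label{galerkin}
\end{equation}
Since $\cN_\tau$ is invertible on $PH_n$, this is a globally Lipschitz system of
ordinary differential equations with an $L^2$ forcing term. It has an $H^1$
solution on $[0,T]$, and the second equation shows that $\dt\phi_n$ is $H^1$ in
time as well. We differentiate that equation and test it by $\dt\phi_n$. Because
$(\dt f(\phi_n),\dt\phi_n)\ge-L\norm{\dt\phi_n}^2$, we find that \eqref{pair}
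holds for
\[
  (w,\psi,v)=(\theta_n,\dt\phi_n,\Pi_nu).
\]
To bound $E(0)$, note that $\norm{\nabla\Pi_n\theta_0}\le\norm{\nabla\theta_0}$,
and test the second equation of \eqref{galerkin} at $t=0$ by $\dt\phi_n(0)$. By
\eqref{star},
\[
  \norm{\dt\phi_n(0)}_*
  \le\norm{\nabla(A\phi_0+\cW'(\phi_0))}+\gamma\norm{\nabla\theta_0}.
\]
Lemma~\ref{Basic}, \eqref{star} and the Poincar\'e inequality now show that
$(\theta,\phi)=(\theta_n,\phi_n)$ satisfies, uniformly in $n$,
\begin{align}
  &\norm\theta_{\HT H\cap\LT\infty V}+\norm\phi_{\HT V}\notag\\
  &\qquad+\norm{\cN_\tau\dt\phi}_{\LT\infty H}
  +\tau^{1/2}\norm{\dt\phi}_{\LT\infty H}\le c .
  \label{apriori}
\end{align}
A subsequence therefore converges weakly in $H^1(Q)^2$ and, by Rellich's theorem,
strongly in $L^2(Q)^2$. Since $f$ is Lipschitz continuous and $\bigcup_nH_n$ is
dense in $V$, the limit $(\theta,\phi)$ satisfies \eqref{heat}, \eqref{cauchy}
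and \eqref{phase}. It inherits \eqref{apriori}, and $\theta,\phi\in\LT2W$ by
elliptic regularity.

\step{Boundedness of $\phi$}
At a fixed time, test \eqref{phase} by $A\phi$. As
$(Pf(\phi),A\phi)=(\nabla f(\phi),\nabla\phi)\ge-L\norm{\nabla\phi}^2$, we get
\[
  \norm{A\phi}^2\le L\norm{\nabla\phi}^2
  +\norm{\gamma P\theta-\cN_\tau\dt\phi}\,\norm{A\phi}.
\]
Thus $\norm{A\phi}\le c$ a.e.\ in $(0,T)$, by \eqref{apriori}. From
\eqref{elliptic} and \eqref{phase} we obtain a constant $R$ with
\begin{equation}
  \norm\phi_{L^\infty(Q)}\le R,\qquad \norm{Pf(\phi)}_{\LT\infty H}\le c .
  \label{R}
\end{equation}

\step{A further bound if $\tau>0$}
In this case we read \eqref{phase} as the second order equation
\begin{equation}
  \tau\dt\phi+A\phi+f(\phi)=F,\qquad
  F:=-\cN\dt\phi+\gamma P\theta+(f(\phi))_\Omega ,
  \label{second}
\end{equation}
and we show that $\norm F_{L^\infty(Q)}\le M$ for some constant $M$. By
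\eqref{apriori}, $\dt\phi$ is bounded in $\LT\infty H$. Hence $\cN\dt\phi$ is
bounded in $\LT\infty W\subset L^\infty(Q)$.

Next, the Neumann heat semigroup $e^{-tA}$ is a contraction on $H$ and on
$L^\infty(\Omega)$, and $\norm{Ae^{-tA}v}\le t^{-1}\norm v$. By \eqref{elliptic},
$\norm{e^{-tA}v}_{L^\infty(\Omega)}\le c\,t^{-3/4}\norm v$ for $0<t\le T$.
Duhamel's formula for \eqref{heat} then gives
\[
  \norm{\theta(t)}_{L^\infty(\Omega)}\le\norm{\theta_0}_{L^\infty(\Omega)}
  +c\int_0^t(t-s)^{-3/4}\norm{(u-\ell\dt\phi)(s)}\,ds\le c .
\]

Finally, $f_0(r):=f(r)-f(m_0)+L(r-m_0)$ is nondecreasing and vanishes at $m_0$,
and its restriction to $[m_0-\delta,m_0+\delta]$ does not depend on $I$.
Therefore $\delta|f_0(r)|\le f_0(r)(r-m_0)+c$ for all $r\in\R$. Since $\phi-m_0$
has zero mean, \eqref{R} yields
\[
  \delta\int_\Omega|f_0(\phi)|
  \le(Pf(\phi),\phi-m_0)+L\norm{\phi-m_0}^2+c\le c .
\]
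So $|(f(\phi))_\Omega|\le c$ a.e.\ in $(0,T)$, and the bound on $F$ is proved.

\step{Choice of the interval}
Recall that $R$ and $M$ do not depend on $I$. If $\sup D=+\infty$, we take
$r_+\ge R$, and $\phi\le r_+$ by \eqref{R}. If $\sup D$ is finite, then $\tau>0$
by \eqref{hpalt}, and \eqref{hpends} lets us take $r_+$ with $\cW'(r_+)\ge M$.
On the set $\{\phi>r_+\}$ we then have $f(\phi)=\cW'(r_+)\ge F$. Testing
\eqref{second} by $(\phi-r_+)^+$ gives
\[
  \frac\tau2\,\frac d{dt}\norm{(\phi-r_+)^+}^2\le0 ,
\]
and $\phi\le r_+$ follows from $\phi_0\le r_+$. We choose $r_-$ symmetrically,
with $r_-\le-R$ or $\cW'(r_-)\le-M$, and get $\phi\ge r_-$ in the same way.

With this $I$, which is independent of $u$, we have $\phi\in I$ and hence
$f(\phi)=\cW'(\phi)$ a.e.\ in $Q$. In view of \eqref{defmu} and \eqref{apriori},
Theorem~\ref{State} is proved. The interval $I$ is fixed from now on.\qed

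\section{Existence of an optimal control}
\label{OPTIMUM}

To prove Theorem~\ref{Optimum}, take a minimizing sequence $u_n\in\Uad$ with
states $(\theta_n,\phi_n)$. By \eqref{bounds}, along a subsequence, $u_n$
converges weakly in $L^2(Q)$ to some $u\in\Uad$, and $(\theta_n,\phi_n)$
converges to some $(\theta,\phi)$ weakly in $H^1(Q)^2$ and strongly in
$L^2(Q)^2$. The values at $t=0$ and $t=T$ then converge weakly in $H\times H$.
We have $\phi\in I$ a.e., and $\cW'$ is Lipschitz continuous on $I$. Hence
\eqref{heat}, \eqref{cauchy} and \eqref{phase} pass to the limit, and
$(\theta,\phi)$ is the state of $u$. By weak lower semicontinuity of norms,
$\cJ(u)\le\liminf_n\cJ(u_n)$.\qed

\section{The control-to-state mapping}
\label{MAP}

We shall use the following classical theorem of J.-L.~Lions (see
\cite[Ch.~XVIII, \S\S\,1 and~3]{DL}). Let $\cV\subset\cH$ be separable Hilbert
spaces with dense and continuous embedding, and identify $\cH$ with its dual.
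The space $\cE:=\HT{\cV'}\cap\LT2\cV$ is contained in $\CT\cH$, and
\begin{equation}
  \int_0^T\bigl(\dual{\dt X}Y+\dual{\dt Y}X\bigr)
  =(X(T),Y(T))_\cH-(X(0),Y(0))_\cH\quad\text{for }X,Y\in\cE .
  \label{parts}
\end{equation}
Let $b(t;\cdot,\cdot)$ be bilinear forms on $\cV$, measurable in $t$, such that,
for some $\alpha,K>0$,
\begin{equation}
  |b(t;X,Y)|\le K\norm X_\cV\norm Y_\cV,\qquad
  b(t;X,X)\ge\alpha\norm X_\cV^2-K\norm X_\cH^2 .
  \label{hpLions}
\end{equation}
Then, for $G\in\LT2{\cV'}$ and $Y_0\in\cH$, exactly one $Y\in\cE$ satisfies
$Y(0)=Y_0$ and $\dual{\dt Y}X+b(t;X,Y)=\dual GX$ for all $X\in\cV$ and a.a.\ $t$.
Moreover,
\begin{equation}
  \norm Y_{\CT\cH\cap\LT2\cV}
  \le C(\alpha,K,T)\bigl(\norm{Y_0}_\cH+\norm G_{\LT2{\cV'}}\bigr).
  \label{Lions}
\end{equation}
Conditions \eqref{hpLions} are unaffected by transposing $b$ and by reversing
time.

We take $\cV:=V\times W$. We let $\cH:=H\times H$ if $\tau=0$ and
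$\cH:=H\times V$ if $\tau>0$, with the scalar product
\[
  (X,Y)_\cH:=(q,z)+(p,w)+\tau(\nabla p,\nabla w)
  \qquad\text{for }X=(q,p),\ Y=(z,w).
\]
For $Y\in\cV$ this equals $(q,z)+(p,w+\tau Aw)$. If $\tau>0$, the map
$w\mapsto w+\tau Aw$ is an isomorphism of $W$ onto $H$. Consequently, in both
cases, $\cE$ consists exactly of the pairs $X=(q,p)$ that satisfy
\eqref{regq}--\eqref{regtp}, and
\begin{equation}
  \dual{\dt X}Y=\dual{\dt q}z+\dual{\dt p}w+(\tau\dt p,Aw).
  \label{dtX}
\end{equation}
For $a\in L^\infty(Q)$ we define, omitting the time variable,
\begin{equation}
  b_a(X,Y):=\bigl(\nabla q,\nabla(z-\ell w)\bigr)
  +\bigl(Ap,\,Aw+aw-\gamma(z-\ell w)\bigr).
  \label{form}
\end{equation}
We only need coefficients with $|a|\le\max_I|\cW''|$. For these, $b_a$ is
uniformly bounded on $\cV\times\cV$, and
\begin{align}
  b_a(X,X)&=\norm{\nabla q}^2+\norm{Ap}^2
  +\bigl(Ap,(a+\ell\gamma)p-(\ell+\gamma)q\bigr)\notag\\
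  &\ge\norm{\nabla q}^2+\tfrac12\norm{Ap}^2-c\,\norm X_\cH^2 .
  \label{garding}
\end{align}
By \eqref{elliptic}, conditions \eqref{hpLions} hold with $\alpha$ and $K$
independent of $a$.

\begin{proposition}
\label{Increment}
Let $u,u^*\in\Uad$ have states $(\theta,\phi)$ and $(\theta^*,\phi^*)$, and set
\[
  h:=u-u^*,\qquad\zeta:=\theta-\theta^*,\qquad\eta:=\phi-\phi^*,\qquad
  Y:=(\zeta+\ell\eta,\eta).
\]
Then $Y\in\cE$, $Y(0)=0$ and
\begin{equation}
  \norm\zeta_{\CT H}+\norm\eta_{\CT H\cap\LT2W}\le c\,\norm h_{L^2(Q)} .
  \label{lip}
\end{equation}
Moreover, for $a=\cW''(\phi^*)$ there is a function $\rho$ with
$\norm\rho_{L^2(Q)}\le c\,\norm h_{L^2(Q)}^2$ such that, a.e.\ in $(0,T)$,
\begin{equation}
  \dual{\dt Y}X+b_a(X,Y)=(h,q)-(\rho,Ap)\quad\text{for every }X=(q,p)\in\cV .
  \label{increment}
\end{equation}
\end{proposition}

\begin{proof}
Theorem~\ref{State} gives $Y\in\cE$ and $Y(0)=0$. Test the difference of the
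equations \eqref{heat} by $q$ and that of the equations \eqref{phase} by $Ap$,
and add. Since $Ap$ has zero mean and
$(\cN_\tau\dt\eta,Ap)=(\dt\eta,p+\tau Ap)$, we obtain \eqref{increment} for
\emph{every} $a\in L^\infty(Q)$, with
\[
  \rho:=\cW'(\phi)-\cW'(\phi^*)-a\eta .
\]
First choose $a=\int_0^1\cW''(\phi^*+s\eta)\,ds$. Then $|a|\le\max_I|\cW''|$ and
$\rho=0$, so \eqref{Lions} gives \eqref{lip}. Next choose $a=\cW''(\phi^*)$.
Taylor's formula on $I$ gives $|\rho|\le c\,\eta^2$, whence
\[
  \norm\rho_{L^2(Q)}\le c\,\norm\eta_{\CT H}\norm\eta_{\LT2{L^\infty(\Omega)}}
  \le c\,\norm h_{L^2(Q)}^2 .\qedhere
\]
\end{proof}

\section{Necessary optimality conditions}
\label{OPTIMALITY}

Throughout this section, $a:=\cW''(\phi^*)$.

\begin{proof}[Proof of Theorem~\ref{Adjoint}]
Add \eqref{adj1} and \eqref{adj2}, and recall \eqref{dtX} and \eqref{form}. The
adjoint problem is then seen to be equivalent to finding $X=(q,p)\in\cE$ such
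that, for every $Y=(z,w)\in\cV$,
\begin{align}
  -\dual{\dt X}Y+b_a(X,Y)&=(g_1,z-\ell w)+(g_2,w)\quad\text{a.e. in }(0,T),
  \label{adjX}\\
  (X(T),Y)_\cH&=(g_3,z-\ell w)+(g_4,w).
  \label{adjT}
\end{align}
The right-hand side of \eqref{adjX} defines an element of $\LT2{\cV'}$. That of
\eqref{adjT} is a bounded functional on $\cH$, so it determines $X(T)\in\cH$.
Lions' theorem, applied to the transposed form with time reversed, gives
existence and uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $X=(q,p)$ be the adjoint state, and let $h,\zeta,\eta,Y,\rho$ be as in
Proposition~\ref{Increment}. Test \eqref{increment} by $X(t)$ and \eqref{adjX}
by $Y(t)$, and subtract. The terms $b_a(X,Y)$ cancel. Integrating in time and
using \eqref{parts}, \eqref{adjT} and $Y(0)=0$, we arrive at
\begin{equation}
  \int_Q(g_1\zeta+g_2\eta)+(g_3,\zeta(T))+(g_4,\eta(T))
  =\int_Qhq-\int_Q\rho\,Ap .
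  \label{duality}
\end{equation}
The left-hand side is the linear part in the expansion of the squares in
\eqref{cost}. Hence
\begin{align*}
  \cJ(u)-\cJ(u^*)-\int_Qhq
  ={}&-\int_Q\rho\,Ap+\frac12\int_Q(\kappa_1\zeta^2+\kappa_2\eta^2)\\
  &+\frac{\kappa_3}2\norm{\zeta(T)}^2+\frac{\kappa_4}2\norm{\eta(T)}^2 .
\end{align*}
Since $Ap\in L^2(Q)$, Proposition~\ref{Increment} bounds every term on the right
by a constant times $\norm h_{L^2(Q)}^2$. This proves \eqref{expansion}.

Now let $u^*$ be optimal, $u\in\Uad$ and $s\in(0,1)$. Applying \eqref{expansion}
to $u^*+s(u-u^*)\in\Uad$, we get
\[
  0\le s\int_Q(u-u^*)\,q+C's^2\norm{u-u^*}_{L^2(Q)}^2 .
\]
Dividing by $s$ and letting $s\searrow0$ gives \eqref{VI}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Bang}]
In \eqref{VI}, take $u=u_{\min}$ on $\{q>0\}$ and $u=u_{\max}$ elsewhere. The
integrand is then nonnegative, so it vanishes a.e.\ in $Q$.
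\end{proof}

\begin{remark}
The Fr\'echet differentiability shown in \cite[Sect.~5]{CGMR} was not used, but
it follows at once. Let $Y_h\in\cE$ solve \eqref{increment} with $\rho$ replaced
by $0$ and with $Y_h(0)=0$. By \eqref{Lions}, the linear map $h\mapsto Y_h$ is
bounded, and
\[
  \norm{Y-Y_h}_{\CT\cH\cap\LT2\cV}\le c\,\norm\rho_{L^2(Q)}
  \le c\,\norm h_{L^2(Q)}^2 .
\]
As the box may be chosen to contain any given ball of $L^\infty(Q)$, the map
$u\mapsto(\theta,\phi)$ is Fr\'echet differentiable from $L^\infty(Q)$ into
$(\CT H\cap\LT2V)^2$.
\end{remark}

\end{document}
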